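\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\CN}{\mathcal{C}_N}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\oB}{\overline{B}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{corollary}[theorem]{Corollary}
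\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Diffusion Limit with Arbitrary Eddy Diffusivity]{The It\^o-Stratonovich Diffusion Limit for the Magnetic Field in a 3D Thin Domain with Arbitrary Eddy Diffusivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Butori, Flandoli and Luongo derived the mean-field induction equation in a thin layer from a transport-stretching noise, assuming that the eddy diffusivity is a small fraction of the molecular one. We remove this assumption, and even allow the molecular diffusivity to vanish in the limit. We bound the mean magnetic energy uniformly and prove convergence of the whole field in every negative Sobolev space, uniformly for all times. The rate is optimal in $H^{-\theta}$ for $0<\theta<1$, and so is the condition on the decay of the three dimensional modes of the noise. The method applies to almost horizontal turbulence in a layer of any thickness and identifies the thickness at which dynamo action starts. For isotropic turbulence a restriction is unavoidable: we characterize the critical ratio of the two diffusivities, below which the limit holds and above which it fails in mean square.
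\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $B^\eps_t(x)\in\R^3$ be a passive magnetic field on the thin torus $\T^3_\eps=\T^2\times\R/(2\pi\eps\Z)$, governed by the stochastic induction equation
\begin{equation}\label{eq:strat}
dB^\eps_t=\eta\Delta B^\eps_t\,dt+\curl\left(B^\eps_t\times\circ\,dW^\eps_t\right),\qquad \operatorname{div}B^\eps_t=0.
\end{equation}
The velocity is white in time and has horizontal wave numbers of order $N=1/\eps$; see Section~\ref{ss:noise}. Butori, Flandoli and Luongo \cite{BFL} proved that, as $N\to\infty$, the vertical average of $B^\eps$ approaches the solution of
\begin{equation}\label{eq:limit}
\partial_t\oB_t=(\eta+\eta_T)\Delta\oB_t+\alpha\curl\oB^H_t,\qquad \operatorname{div}\oB_t=0\qquad\text{on }\T^2.
\end{equation}
Here $\oB^H$ is the horizontal part of $\oB$, $\eta_T$ is the eddy diffusivity and $\alpha$ is proportional to the helicity of the noise. Their theorem requires $\eta_T<\frac{\log 2}{3}\eta$, so turbulence is only allowed to be a small correction to molecular diffusion.

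Theorem~\ref{thm:main} below strengthens this result in four ways.
\begin{enumerate}[label=\roman*)]
\item The ratio $\eta_T/\eta$ is arbitrary. It may even diverge like a small power of $N$.
\item The mean magnetic energy is bounded uniformly in $N$ and decays exponentially. For data of finite energy the whole field converges in $H^{-\theta}$ for each $\theta>0$. In \cite{BFL} the horizontal part converges in $H^{-1-\theta}$.
\item For $0<\theta<1$ the variance is $O(N^{-2\theta})$, uniformly for $t\in[0,\infty)$, and this order is attained. On bounded time intervals, the mean square error in \cite{BFL} is at best $N^{-\theta^2/4}$ for the vertical component and $N^{-\theta}$ for the horizontal one.
\item The exponent $\beta$ that controls the three dimensional modes of the noise need only satisfy $\beta>2$, in place of $\beta\ge4$. This range is optimal.
\end{enumerate}

Limits of this type originate with Galeati \cite{Gal}. They were made quantitative in \cite{FGL} and extended to a two dimensional, three component model in \cite{FL}. After \cite{BFL}, the work closest to ours is that of Butori and Luongo \cite{BL} on the full torus $\T^3$. There too a nonzero eddy diffusivity has to be small: in our normalization, $\eta_T<\eta/2$ for a mainly planar noise and $\eta_T<\eta$ for an isotropic one. Those authors suggest that the limitation is structural. Agresti, Butori and Luongo \cite{ABL} treat an isotropic noise of any intensity, even in a nonlinear equation, but with a dissipation stronger than the Laplacian.

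We show that the answer depends on the geometry of the noise. For almost horizontal noise there is no threshold, whatever the thickness of the domain (Theorem~\ref{thm:general} and Corollary~\ref{cor:thick}). For isotropic noise there is a finite and sharp threshold, at least four times larger than the bound in \cite{BL} (Theorem~\ref{thm:iso}).

Section~\ref{sec:setting} contains the framework, the statements and an outline of the argument. The uniform estimates are proved in Section~\ref{sec:apriori} and the convergence in Section~\ref{sec:proof}. Section~\ref{sec:iso} deals with isotropic noise. Appendix~\ref{app:corr} computes the corrector, and Appendix~\ref{app:opt} proves the optimality claims.

\subsection{Comments on the Physical motivation}
The ratio $\eta_T/\eta$ plays the role of a magnetic Reynolds number, and mean-field electrodynamics \cite{KR} is mostly applied when it is large. The danger in this regime is the small-scale dynamo discovered by Kazantsev \cite{Kaz}: fluctuations at the scale of the eddies may grow exponentially and swamp the mean field. Cattaneo and Hughes \cite{CH} argued that this undermines the mean-field description. Theorem~\ref{thm:iso} makes that picture rigorous for the present scaling limit.

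A flow with no vertical component, on the other hand, is never a dynamo. This is the theorem of Zeldovich \cite{Zel}, extended in \cite{ZR}; for its stability under small deterministic perturbations see \cite{Pro,Her}. The noise of \cite{BFL} is close to such a flow in amplitude. However, its stretching rate is of order $N^2$, and the gradient of the perturbation is not small. What we need is therefore a form of Zeldovich's theorem that is uniform in $N$ and sees only the amplitude of the perturbation.

\section{Functional Setting and Main Results}\label{sec:setting}
\subsection{Notation}
Let $0<\eps\le1$, $\T^2=\R^2/(2\pi\Z)^2$ and $\Z_\eps=(\Z^2\times\eps^{-1}\Z)\setminus\{0\}$. For a zero mean field $F=\sum_{l\in\Z_\eps}\hat F(l)e^{il\cdot x}$ we set
\[
\norm{F}_s^2=\sum_l|l|^{2s}|\hat F(l)|^2,\qquad \norm{F}=\norm{F}_0 .
\]
These norms are normalized by the volume, so they do not depend on $\eps$ when $F$ is independent of $x_3$. The corresponding spaces of zero mean, divergence free fields are $\mathbf H^s$ and $\mathbf L^2=\mathbf H^0$. The vertical average $M_\eps$ is the projection on the modes with $l_3=0$.

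We write $I_H=\diag(1,1,0)$, $b^H=I_Hb$ and $a\wedge b=a^1b^2-a^2b^1$. For wave vectors we use subscripts $k_H,k_3$, and we put $k^\perp=e_3\times k$, $P_k=I-k\otimes k/|k|^2$ and $\mathsf V_k=\{b\in\C^3:k\cdot b=0\}$. A superscript $*$ denotes complex conjugation. Convolution on the lattice is $(a*y)(p)=\sum_ka_k\,y(p-k)$, with $y(0)=0$. For divergence free fields,
\[
\LL_XF=X\cdot\nabla F-F\cdot\nabla X=\curl(F\times X).
\]
A number $L\ge2$ will bound the parameters of the problem. We write $a\lesssim b$ if $a\le L^nb$ for an absolute constant $n$, and $a\lesssim_\theta b$ if a further factor depending only on $\theta$ is allowed.

\subsection{Preliminaries}
\subsubsection{Homogeneous noises}
A \emph{homogeneous noise} is a Wiener process $W$ with values in the real space $\mathbf L^2$ whose law is invariant under translations. Then
\[
\EE[\hat W_t(k)\otimes\hat W_t(k')^*]=t\,\delta_{kk'}Q_k,\qquad Q_kk=0,\qquad q_k:=\tr Q_k\ \text{ is summable}.
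\]
We assume that all but finitely many of the matrices $Q_k$ are real, and define two real matrices by
\[
Q=\sum_kQ_k=\EE[W_1(x)\otimes W_1(x)],\qquad \A b=\frac i2\sum_k(k\cdot b)\,\EE[\hat W_1(k)^*\times\hat W_1(k)].
\]
The terms with real $Q_k$ do not contribute to $\A$. The numbers $\omega(l,k)=\EE|l\cdot\hat W_1(k)|^2$ satisfy
\begin{equation}\label{eq:omega}
\omega(l,k)=\omega(l,-k)=\omega(l+k,k)\le q_k\min\{|l|^2,|l+k|^2\},\qquad\sum_k\omega(l,k)=l\cdot Ql.
\end{equation}
Distinct modes of the noise are uncorrelated. Hence, for deterministic $F\in\mathbf L^2$,
\begin{equation}\label{eq:orth}
\EE\big|\widehat{\LL_{W_1}F}(p)\big|^2=\sum_k\EE\big|p\times(\hat F(p-k)\times\hat W_1(k))\big|^2\le|p|^2\,(q*|\hat F|^2)(p).
\end{equation}

\begin{lemma}\label{lem:corr}
If $W$ has finitely many modes, the It\^o form of \eqref{eq:strat} is
\begin{equation}\label{eq:ito}
dB_t=\Lambda B_t\,dt+\curl(B_t\times dW_t),\qquad \Lambda F=\eta\Delta F+\tfrac12Q:\nabla^2F+\curl(\A F).
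\end{equation}
\end{lemma}
The proof is in Appendix~\ref{app:corr}. As usual, \eqref{eq:ito} defines the equation for a general noise. The symbol of $\Lambda$, acting on $\mathsf V_l$, is
\[
\Lambda(l)b=-d(l)b+il\times\A b,\qquad d(l)=\eta|l|^2+\tfrac12\,l\cdot Ql.
\]

\begin{definition}
Let $B_0\in\mathbf H^{-1}$ be deterministic. A solution of \eqref{eq:ito} is an adapted process starting from $B_0$ that belongs to $L^2(\Omega;C([0,T];\mathbf H^{-1}))\cap L^2(\Omega\times(0,T);\mathbf L^2)$ for all $T$ and satisfies, for all $p\in\Z_\eps$,
\begin{equation}\label{eq:mode}
d\hat B_t(p)=\Lambda(p)\hat B_t(p)\,dt+dm_t(p),\qquad dm_t(p)=ip\times\sum_k\big(\hat B_t(p-k)\times d\hat W_t(k)\big).
\end{equation}
\end{definition}
Every solution has mean $\EE B_t=e^{t\Lambda}B_0$, and its fluctuation $Z_t=B_t-\EE B_t$ is given by
\begin{equation}\label{eq:Z}
\hat Z_t(p)=\int_0^te^{(t-s)\Lambda(p)}\,dm_s(p).
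\end{equation}

\subsubsection{Coercive forms}
A \emph{diagonal form} is a quadratic form
\[
\E(F)=\sum_l\left(g_H(l)|\hat F^H(l)|^2+g_3(l)|\hat F^3(l)|^2\right)
\]
whose weights are even, nonnegative and $O(|l|^{-2})$. Writing $\E(\cdot,\cdot)$ for its polarization, we set
\[
\G\E(F)=2\E(F,\Lambda F)+\EE\,\E(\LL_{W_1}F),\qquad F\in\mathbf L^2.
\]
We call $\E$ \emph{$L$-coercive} if, for all $F\in\mathbf L^2$,
\begin{equation}\label{eq:coer}
L^{-1}\norm{F}_{-1}^2\le\E(F)\le L\norm{F}_{-1}^2,\qquad \G\E(F)\le-\tfrac12\norm{F}^2+L\norm{F}_{-1}^2.
\end{equation}

We use the following result of the variational theory \cite[Sections 4.2 and 4.3]{LR}. Let $V\subset H\subset V'$ be a triple of separable Hilbert spaces. Let $A:V\to V'$ be bounded and linear, and let $G$ be bounded and linear from $V$ to the Hilbert--Schmidt operators with values in $H$. Suppose that $2\langle Av,v\rangle+\norm{Gv}_{HS}^2\le-c\norm{v}_V^2+C\norm{v}_H^2$ with $c>0$. Then the linear equation with drift $A$ and diffusion $G$ has a unique solution in $L^2(\Omega;C([0,T];H))\cap L^2(\Omega\times(0,T);V)$ for each datum in $H$. The solution is unique in law, depends continuously on the datum and is a time homogeneous Markov process. It\^o's formula holds for its squared norm in $H$.

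If $\E$ is $L$-coercive, this applies with $V=\mathbf L^2$ and $H=(\mathbf H^{-1},\E)$, the boundedness of $G$ being a consequence of \eqref{eq:orth}. Thus \eqref{eq:ito} is well posed and
\begin{equation}\label{eq:dynkin}
\EE\,\E(B_t)=\E(B_0)+\int_0^t\EE\,\G\E(B_s)\,ds.
\end{equation}

\subsubsection{Two elementary lemmas}
A nonnegative sequence $(a_k)_{k\in\Z_\eps}$ is \emph{$(L,N)$-spread} if $\sum_ka_k\le L$ and $\sum_{k_3}a_{(k_H,k_3)}\le LN^{-2}$ for every $k_H$.

\begin{lemma}\label{lem:spread}
Let $a$ be $(L,N)$-spread and $y\ge0$. For integers $j\ge0$ and $\theta\in(0,1)$,
\[
\sum_{|p|<2^{j+1}}(a*y)(p)\lesssim\min\{1,4^jN^{-2}\}\sum_ly(l),\qquad\sum_p|p|^{-2\theta}(a*y)(p)\lesssim_\theta N^{-2\theta}\sum_ly(l).
\]
\end{lemma}
\begin{proof}
In the first sum $p_H$ takes at most $16\cdot4^j$ values. The second bound follows by dyadic decomposition from
\begin{equation}\label{eq:dyadic}
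\sum_{j\ge0}4^{-j\theta}\min\{1,4^jN^{-2}\}\le C_\theta N^{-2\theta}.\qedhere
\end{equation}
\end{proof}

\begin{lemma}\label{lem:semi}
Let $\A=aI_H$. Then $|a||l_3|-d(l)$ is an eigenvalue of $\Lambda(l)$. If it is at most $\lambda-2c|l|^2$, with $c>0$, then $b_t=e^{t\Lambda(l)}b$ satisfies
\[
|b_t^H|\le e^{(\lambda-c|l|^2)t}|b^H|,\qquad|b^3_t|\le e^{(\lambda-c|l|^2)t}\Big(|b^3|+\frac{|a|}{c|l|}|b^H|\Big).
\]
\end{lemma}
\begin{proof}
The system is triangular:
\[
\dot b^H_t=-d(l)b^H_t+ial_3\,e_3\times b^H_t,\qquad\dot b^3_t=-d(l)b^3_t+ia\,l\wedge b_t^H.
\]
The map $b^H\mapsto ie_3\times b^H$ is Hermitian with eigenvalues $\pm1$. If $l_3\ne0$, then $b\mapsto b^H$ identifies $\mathsf V_l$ with $\C^2$. If $l_3=0$, then $e_3$ is an eigenvector. This proves the first claim. Solving the system gives $|b^H_t|\le e^{(\lambda-2c|l|^2)t}|b^H|$ and $|b^3_t|\le e^{(\lambda-2c|l|^2)t}(|b^3|+|a||l|t|b^H|)$. Finally, $te^{-c|l|^2t}\le(c|l|^2)^{-1}$.
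\end{proof}

\subsection{Description of the Stochastic System}\label{ss:noise}
Let $\CN=\{k\in\Z_\eps:k_3=0,\ N\le|k|\le2N\}$. For $k\in\CN$ and $j=1,2$, let $W^{k,j}$ be jointly Gaussian complex Brownian motions with $W^{-k,j}=(W^{k,j})^*$ and
\[
\EE[W^{k,j}_t(W_t^{k',j'})^*]=2t\,\delta_{kk'}\big(\one_{j=j'}+\rho\one_{j\ne j'}\big).
\]
The noise of \cite{BFL} is $W^\eps=U+V+W'$. The first two terms have Fourier support in $\CN$, where
\[
\hat U_t(k)=\frac{ik^\perp}{C_{1,H}|k|^2}W^{k,1}_t,\qquad\hat V_t(k)=\frac{e_3}{C_{2,H}|k|^{\gamma/2}}W^{k,2}_t.
\]
The third is a homogeneous noise independent of $(U,V)$, with
\[
Q'_k=2C_V^{-2}|k|^{-\beta}\,\one_{\{k_3\ne0,\ N\le|k_H|\le2N\}}\,P_k.
\]

\begin{hypothesis}\label{hp:model}
We have $\eps=1/N$ with $N\in\mathbb N$, $\rho\in[-1,1]$ and $\eta,C_{1,H},C_{2,H},C_V>0$. Moreover $\beta>2$ and $\gamma>2$, with $\gamma\ge4$ if $\rho\ne0$.
\end{hypothesis}
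In \cite{BFL} one has in addition $\beta,\gamma\ge4$ and $\eta\,C_{1,H}^2>3\pi$. The coefficients in \eqref{eq:limit} are
\[
\eta_T=\frac{\pi\log2}{C_{1,H}^2},\qquad\alpha=\frac{2\pi\rho\log2}{C_{1,H}C_{2,H}}\one_{\gamma=4}.
\]
We also set $\delta_N=N^{2-\beta}+|\rho|\one_{\gamma>4}N^{2-\gamma/2}$. The next lemma is proved in Appendix~\ref{app:corr}.

\begin{lemma}\label{lem:coef}
Under Hypothesis~\ref{hp:model} the following hold, with $C$ independent of $N$ and $\eta$.
\begin{enumerate}[label=\roman*)]
\item $Q=2\diag(\eta^N_T,\eta^N_T,\eta^N_R)$ and $\A=\alpha_NI_H$, where $|\eta_T^N-\eta_T|+|\alpha_N-\alpha|\le C(N^{-1}+\delta_N)$.
\item $\EE[U_1\otimes U_1]=2\kappa_NI_H$ with $\kappa_N\to\eta_T$, and $\EE|V_1(x)+W'_1(x)|^2\le C(N^{2-\gamma}+N^{2-\beta})$.
\item The sequence $q$ is $(C,N)$-spread. If $\beta,\gamma\ge4$, so is $\tilde q_k:=|k|^2\,\EE|\hat W^3_1(k)|^2$.
\end{enumerate}
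\end{lemma}

\begin{remark}
In the January 2024 version of \cite{BFL} the eddy diffusivity is given as $2\pi\log2/C_{1,H}^2$. The factor $\frac12$ in \eqref{eq:ito} yields half of that value. All comparisons in Section~\ref{sec:intro} use the value above.
\end{remark}

\subsection{Main Results}
\begin{theorem}\label{thm:main}
Assume Hypothesis~\ref{hp:model}. Let $0<\mu<\eta+\eta_T$ and $\theta\in(0,1)$, and put $r_N=N^{-2\theta}+\delta_N^2$. There are $N_0$ and $C$ such that the following holds for $N\ge N_0$. For every $B^\eps_0\in\mathbf H^{-1}$, equation \eqref{eq:ito} has a unique solution $B^\eps$. Let $\oB$ solve \eqref{eq:limit} with a datum $\oB_0\in\mathbf H^{-1}$ independent of $x_3$, and let $D_0=M_\eps B_0^\eps-\oB_0$. Then, whenever the right hand sides are finite,
\begin{align}
\sup_{t\ge0}e^{2\mu t}\,\EE\norm{B^\eps_t}^2&\le C\norm{B^\eps_0}^2,\label{eq:m1}\\
\sup_{t\ge0}e^{2\mu t}\,\EE\norm{B^\eps_t-\oB_t}_{-\theta}^2&\le C\big(\norm{D_0}_{-\theta}^2+r_N\norm{B^\eps_0}^2\big),\label{eq:m2}\\
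\EE\sup_{t\ge0}e^{2\mu t}\norm{B^\eps_t-\oB_t}_{-1-\theta}^2&\le C\big(\norm{D_0}_{-1-\theta}^2+r_N\norm{B^\eps_0}_{-1}^2\big).\label{eq:m3}
\end{align}
If $\beta,\gamma\ge4$, then also
\begin{equation}\label{eq:m4}
\EE\sup_{t\ge0}e^{2\mu t}\norm{B^{\eps,3}_t-\oB^3_t}_{-\theta}^2\le C\Big(\norm{D_0}_{-1-\theta}^2+\norm{D^3_0}_{-\theta}^2+r_N\big(\norm{B^\eps_0}_{-1}^2+\norm{B^{\eps,3}_0}^2\big)\Big).
\end{equation}
If $\mu<\eta_T$ and the other parameters are fixed, $N_0$ and $C$ grow at most polynomially in $1/\eta$ as $\eta\to0$.
\end{theorem}

\begin{remark}
The assumptions on the data in \cite{BFL} say that $\norm{B_0^\eps}_{-1}+\norm{B_0^{\eps,3}}$ is bounded and that $M_\eps B^\eps_0$ converges weakly. The $H^{-\theta}$ norm of the vertical potential used there is the $H^{-1-\theta}$ norm of $M_\eps B^{\eps,H}$. Thus \eqref{eq:m3} and \eqref{eq:m4} contain the main theorem of \cite{BFL}, with a better rate and with the supremum over all times inside the expectation.
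\end{remark}

\begin{corollary}\label{cor:ideal}
Fix $\theta\in(0,1)$ and all the parameters in Hypothesis~\ref{hp:model} except $\eta$ and $N$. There is $a>0$ with the following property. Suppose that $\eta=\eta_N\to0$ with $\eta_N\ge N^{-a}$, that $\norm{B^\eps_0}$ is bounded and that $\norm{D_0}_{-\theta}\to0$. Then $\sup_{t\ge0}\EE\norm{B^\eps_t-\oB_t}^2_{-\theta}\to0$, where $\oB$ solves \eqref{eq:limit} with $\eta=0$.
\end{corollary}

Both statements follow from an estimate for a general homogeneous noise, in which $\eps\in(0,1]$ is unrelated to $N$. Its first assumption fixes the size of the parameters and a growth rate $\lambda\in\R$ for the mean field.

\begin{hypothesis}\label{hp:size}
We have $\eta,\eta^{-1},|\A|,|\lambda|\le L$, the sequence $q$ is $(L,N)$-spread, and
\[
|e^{t\Lambda(l)}|\le Le^{(\lambda-|l|^2/L)t}\qquad\text{for all }l\in\Z_\eps,\ t\ge0.
\]
\end{hypothesis}

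\begin{hypothesis}\label{hp:hor}
There is a homogeneous noise $U$ with $U^3=0$, Fourier support in $\{N\le|k|\le2N\}$ and $\EE[U_1\otimes U_1]=2\kappa I_H$, $0\le\kappa\le L$, such that $\EE|W_1(x)-U_1(x)|^2\le\nu$ for almost every $x$.
\end{hypothesis}
Here $U$ may depend on all three variables, and nothing is assumed on the derivatives of $W-U$.

\begin{theorem}\label{thm:general}
There is an absolute constant $n$ such that, under Hypotheses~\ref{hp:size} and~\ref{hp:hor} with $\nu\le L^{-n}$ and $N\ge L^n$, equation \eqref{eq:ito} has a unique solution for every $B_0\in\mathbf H^{-1}$. For $\theta\in(0,1)$ it satisfies
\begin{align}
\int_0^\infty e^{-2\lambda t}\,\EE\norm{B_t}^2dt&\lesssim\norm{B_0}_{-1}^2,\label{eq:g0}\\
\sup_{t\ge0}e^{-2\lambda t}\,\EE\norm{B_t}^2&\lesssim\norm{B_0}^2,\label{eq:g1}\\
\sup_{t\ge0}e^{-2\lambda t}\,\EE\norm{Z_t}_{-\theta}^2&\lesssim_\theta N^{-2\theta}\norm{B_0}^2,\label{eq:g2}\\
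\EE\sup_{t\ge0}e^{-2\lambda t}\norm{Z_t}_{-1-\theta}^2&\lesssim_\theta N^{-2\theta}\norm{B_0}_{-1}^2.\label{eq:g3}
\end{align}
If $\tilde q$ is also $(L,N)$-spread, then
\begin{equation}\label{eq:g4}
\EE\sup_{t\ge0}e^{-2\lambda t}\norm{Z^3_t}_{-\theta}^2\lesssim_\theta N^{-2\theta}\big(\norm{B_0}_{-1}^2+\norm{B_0^3}^2\big).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:thick}
Fix $\eps\in(0,1]$ and $\eta>0$. Let $W=U+V+W'$, with $U,V$ as in Section~\ref{ss:noise} and $\gamma=4$. Let $W'$ be any homogeneous noise independent of $(U,V)$ such that the $Q'_k$ are real, $(\tr Q'_k)$ is $(C,N)$-spread for a fixed $C$, and $\sum_k\tr Q'_k\to0$ as $N\to\infty$. Set
\[
\lambda_*=\max_{l\in\Z_\eps}\big(|\alpha||l_3|-\eta|l|^2-\eta_T|l_H|^2\big).
\]
For each $\lambda>\lambda_*$ and $N$ large, \eqref{eq:g0}--\eqref{eq:g3} hold with constants independent of $N$. Moreover,
\[
\lim_{N\to\infty}\ \sup_{B_0\in\mathbf L^2}\ \limsup_{t\to\infty}\frac1{2t}\log\EE\norm{B_t}^2=\lambda_*.
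\]
In particular, for large $N$ the mean energy decays exponentially for all data if $\eps|\alpha|<\eta$, and grows exponentially for some datum if $\eps|\alpha|>\eta$.
\end{corollary}
For $\eps=1$ this covers the helical and perturbed 2D noises of \cite{BL} with nonzero eddy diffusivity, with no restriction on $C_{1,H}$.

Our last result shows that Hypothesis~\ref{hp:hor} cannot be dropped. Let $\eps=\eps_N\in(0,1]$ satisfy $N\eps_N\to\infty$, and consider the noise with
\begin{equation}\label{eq:isonoise}
Q_k=\eps^{-1}N^{-3}E(k/N)P_k,\qquad E(k)=2C_V^{-2}|k|^{-3}\one_{\{1\le|k|\le2\}}.
\end{equation}
For $\eps=1$ this is the mirror symmetric isotropic noise of \cite{BL}. Here $\A=0$ and $Q\to2\eta_II$, where the eddy diffusivity is $\eta_I=\frac13\int_{\R^3}E$.

\begin{theorem}\label{thm:iso}
There is an absolute constant $R_c\in[4,\infty)$, defined in \eqref{eq:Rc}, such that the following holds for the noise \eqref{eq:isonoise}.
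\begin{enumerate}[label=\roman*)]
\item Let $\eta_I/\eta<R_c$ and $0<\mu<\eta+\eta_I$. For $N$ large, \eqref{eq:ito} is well posed and \eqref{eq:g0}--\eqref{eq:g3} hold with $\lambda=-\mu$ and constants independent of $N$.
\item Let $\eta_I/\eta>R_c$ and $s\ge0$. There is $c>0$ such that, for $N$ large and all $B_0\in\mathbf L^2$ and $t\ge0$,
\[
\EE\norm{B_t}_{-s}^2\ge cN^{-2s}e^{cN^2t}\sum_{|l|\le N}|\hat B_0(l)|^2.
\]
\end{enumerate}
\end{theorem}
We do not treat the case $\eta_I/\eta=R_c$. Part ii) excludes convergence in mean square and makes no claim about convergence in probability.

\subsection{Strategy of the Proof}
In \cite{BFL,BL} the stretching caused by the main part of the noise is absorbed by the molecular dissipation. This is the source of the smallness assumption. We use instead the two steps of Zeldovich's argument \cite{Zel,ZR}: under a horizontal flow $B^3$ is a passive scalar, and $B^H$ can be sustained only through $B^3$.

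For the second step we measure $B^H$ in the $H^{-1}$ norm defined by the anisotropic operator $-\eta\Delta-\kappa\Delta_H$ (Lemma~\ref{lem:H}). For the first, the natural $L^2$ norm of $B^3$ would require control of the gradient of the perturbation. We replace it by a norm equivalent to that of $H^{-1}$, whose weight has a plateau around the frequency $N$ (Lemma~\ref{lem:3}). The sum of the two norms is coercive, and coercivity at the level of $H^{-1}$ survives any perturbation of small amplitude. This gives an energy bound integrated in time. Homogeneity and Jensen's inequality then turn it into a bound at each time (Proposition~\ref{prop:L2}).

Second moments of Fourier modes were used for passive scalars in \cite{Gal,LTZ}. An $H^{-1}$ energy with different weights on low and high frequencies appears, in the presence of hyperdissipation, in \cite{ABL}. Our treatment of the stochastic convolution is a mode by mode version of that in \cite{FGL,BFL}.

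\section{A Priori Estimates}\label{sec:apriori}
We first construct a coercive form under Hypothesis~\ref{hp:hor}. Put $R=1+\kappa/\eta$ and $d_0(l)=\eta|l|^2+\kappa|l_H|^2$, and define
\[
\G_0\E(F)=2\E\big(F,(\eta\Delta+\kappa\Delta_H)F\big)+\EE\,\E(\LL_{U_1}F).
\]
Since $F\times U_1=(F\wedge U_1)e_3+F^3\,e_3\times U_1$, we have
\begin{equation}\label{eq:zel}
(\LL_{U_1}F)^H=-e_3\times\nabla(F\wedge U_1)-\partial_3(F^3U_1),\qquad(\LL_{U_1}F)^3=U_1\cdot\nabla F^3.
\end{equation}

\begin{lemma}\label{lem:H}
The form $\E_H(F)=\sum_l|\hat F^H(l)|^2/d_0(l)$ satisfies
\[
\G_0\E_H(F)\le-\frac2R\norm{F^H}^2+4(R-1)\norm{F^3}^2.
\]
\end{lemma}
\begin{proof}
The drift contributes $-2\norm{F^H}^2$. By Cauchy--Schwarz,
\[
(|l_H|x+|l_3|y)^2\le d_0(l)\Big(\frac{x^2}{\eta+\kappa}+\frac{y^2}{\eta}\Big).
\]
Applying this to each Fourier coefficient of the first identity in \eqref{eq:zel} gives
\[
\EE\,\E_H(\LL_{U_1}F)\le\frac{\EE\norm{F\wedge U_1}_{L^2}^2}{\eta+\kappa}+\frac{\EE\norm{F^3U_1}_{L^2}^2}{\eta}=\frac{2\kappa}{\eta+\kappa}\norm{F^H}^2+\frac{4\kappa}\eta\norm{F^3}^2,
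\]
where $L^2$ carries the normalized measure. Adding the two contributions proves the claim.
\end{proof}

\begin{lemma}\label{lem:3}
Let $\E_3(F)=\sum_lg(l)|\hat F^3(l)|^2$, where
\[
g(l)=\frac1{2\eta}\left(\frac1{|l|^2}+\frac{1028R(R-1)}{64RN^2+|l|^2}\right).
\]
Then $\G_0\E_3(F)\le-\norm{F^3}^2$.
\end{lemma}
\begin{proof}
In this proof $\omega$ and $q$ refer to $U$, so that $\sum_kq_k=4\kappa$ and $\sum_k\omega(l,k)=2\kappa|l_H|^2$. By \eqref{eq:zel} and the orthogonality of the modes, $\G_0\E_3(F)=\sum_l\mathcal Jg(l)\,|\hat F^3(l)|^2$, where
\[
\mathcal Jg(l)=-2\eta|l|^2g(l)+\sum_k\omega(l,k)\big(g(l+k)-g(l)\big).
\]
The term $k=-l$ is absent because $\omega(l,-l)=0$. We must show that $\mathcal Jg\le-1$. Let $\chi(l)=\min\{1,4|l|^2/N^2\}$.

Consider first $g_1(l)=|l|^{-2}$. If $|l|\le N/2$ and $q_k\neq0$, then $|l+k|\ge N/2$. Hence \eqref{eq:omega} gives, for all $l$,
\begin{equation}\label{eq:g1w}
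\mathcal Jg_1(l)\le-2\eta+\sum_{k\ne-l}q_k\min\Big\{1,\frac{|l|^2}{|l+k|^2}\Big\}\le-2\eta+4\kappa\chi(l).
\end{equation}

Next let $g_2(l)=1/z$, with $z=64RN^2+|l|^2$. For $|k|\le2N$, the number $x=2l\cdot k$ satisfies $|x|\le4N|l|\le z/4$ and $x^2\le16N^2z$. Since $g_2(l\pm k)\le1/(z\pm x)$,
\[
g_2(l+k)+g_2(l-k)-2g_2(l)\le\frac{2x^2}{z(z^2-x^2)}\le\frac{64N^2}{z^2}\le\frac1{Rz}.
\]
Now $\omega(l,k)$ is even in $k$ and $\kappa/R\le\eta$. Therefore
\begin{equation}\label{eq:g2w}
\mathcal Jg_2(l)\le-\frac{2\eta|l|^2}z+\frac{\kappa|l|^2}{Rz}\le-\frac{\eta|l|^2}z\le-\frac{\eta}{257R}\chi(l).
\end{equation}
Add $1028R(R-1)$ times \eqref{eq:g2w} to \eqref{eq:g1w}. The terms containing $\chi$ cancel because $\eta(R-1)=\kappa$, and we obtain $2\eta\,\mathcal Jg\le-2\eta$.
\end{proof}

\begin{proposition}\label{prop:coer}
There is an absolute constant $n_1$ such that, under Hypotheses~\ref{hp:size} and~\ref{hp:hor} with $\nu\le L^{-n_1}$, the form $\E=\frac R2\E_H+2R^2\E_3$ is $L^{n_1}$-coercive.
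\end{proposition}
\begin{proof}
Both weights of $\E$ lie between $(2\eta|l|^2)^{-1}$ and $K|l|^{-2}$, where $K=1028R^4/\eta\lesssim1$. The two lemmas give $\G_0\E(F)\le-\norm{F}^2$.

Let $\delta=4\sqrt{\kappa\nu}+\nu$. From $\norm{\LL_XF}_{-1}\le\norm{F\times X}_{L^2}$ we get
\[
\EE\,\E(\LL_{U_1}F)\le4K\kappa\norm{F}^2,\qquad\EE\,\E(\LL_{W_1-U_1}F)\le K\nu\norm{F}^2.
\]
By Cauchy--Schwarz, $\EE\,\E(\LL_{W_1}F)\le\EE\,\E(\LL_{U_1}F)+K\delta\norm{F}^2$. In the same way $|Q-2\kappa I_H|\le\delta$, so $2|d(l)-d_0(l)|\le\delta|l|^2$. Consequently,
\[
\G\E(F)\le-(1-2K\delta)\norm{F}^2+2K|\A|\,\norm{F}_{-1}\norm{F}.
\]
For $n_1$ large we have $2K\delta\le\frac14$. Young's inequality then bounds the right hand side by $-\frac12\norm{F}^2+4K^2L^2\norm{F}_{-1}^2$.
\end{proof}

Hypothesis~\ref{hp:hor} has no further role. In the rest of this section and in Lemma~\ref{lem:fluct} we assume only that
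\begin{equation}\label{eq:standing}
\text{Hypothesis~\ref{hp:size} holds,}\qquad\text{an $L$-coercive form $\E$ exists,}\qquad N\ge L^{n_2},
\end{equation}
where the absolute constant $n_2$ is fixed in the next proof. Note that $|\Lambda(l)|\le3L|l|^2$. Set
\[
y_t(p)=e^{-2\lambda t}\,\EE|\hat B_t(p)|^2,\qquad Y_T(p)=\int_0^Ty_t(p)\,dt,\qquad Y=Y_\infty.
\]
The It\^o isometry in \eqref{eq:Z}, together with \eqref{eq:orth}, gives
\begin{equation}\label{eq:isom}
e^{-2\lambda t}\,\EE|\hat Z_t(p)|^2\le L^2|p|^2\int_0^te^{-2|p|^2(t-s)/L}(q*y_s)(p)\,ds.
\end{equation}

\begin{proposition}\label{prop:int}
Under \eqref{eq:standing}, estimate \eqref{eq:g0} holds, that is, $\sum_pY(p)\lesssim\norm{B_0}_{-1}^2$.
\end{proposition}
\begin{proof}
The quantity $X_T=\sum_pY_T(p)$ is finite for finite $T$. Inserting the factor $e^{-2\lambda t}$ in \eqref{eq:dynkin} and using \eqref{eq:coer}, we find
\[
X_T\lesssim\norm{B_0}_{-1}^2+\sum_p|p|^{-2}Y_T(p).
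\]
Integrating \eqref{eq:isom} in time and adding the contribution of the mean gives
\[
Y_T(p)\lesssim|p|^{-2}|\hat B_0(p)|^2+(q*Y_T)(p).
\]
Since $|p|\ge1$, Lemma~\ref{lem:spread} with $\theta=\frac12$ yields $X_T\lesssim\norm{B_0}_{-1}^2+N^{-1}X_T$. For $n_2$ large the last term is absorbed. Let $T\to\infty$.
\end{proof}

\begin{proposition}\label{prop:L2}
Under \eqref{eq:standing}, estimate \eqref{eq:g1} holds.
\end{proposition}
\begin{proof}
Let $B^F$ be the solution with datum $F$, extended to complex $F$ by linearity. Estimate \eqref{eq:g0} remains valid for complex data. Put $G_t(F)=\EE\norm{B^F_t}^2\in[0,\infty]$. This is the sum over $p$ of the forms $F\mapsto\EE|\hat B^F_t(p)|^2$, which are nonnegative and continuous on $\mathbf H^{-1}$. By homogeneity of the noise and uniqueness in law, each of these forms is invariant under translations of $F$. Distinct Fourier modes of $F$ are therefore orthogonal for it, and
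\begin{equation}\label{eq:diag}
G_t(F)=\sum_lG_t\big(\hat F(l)e^{il\cdot x}\big).
\end{equation}
The Markov property and Jensen's inequality, applied to each of the same forms, give
\begin{equation}\label{eq:jensen}
G_{t+h}(F)=\EE\,G_t(B_h^F)\ge G_t(\EE B^F_h)=G_t(e^{h\Lambda}F).
\end{equation}

Fix $l$ and an orthonormal basis $b_1,b_2$ of $\mathsf V_l$, and let $\Gamma_t=\sum_jG_t(b_je^{il\cdot x})$. Then $G_t(be^{il\cdot x})\le|b|^2\Gamma_t$ for $b\in\mathsf V_l$. For $0\le h\le h_l:=(3L|l|^2)^{-1}$ we have $|e^{-h\Lambda(l)}|\le e$ and $e^{2|\lambda|h}\le e$. Taking $F=e^{-h\Lambda(l)}b_j\,e^{il\cdot x}$ in \eqref{eq:jensen}, we obtain $\Gamma_t\le2e^2\,\Gamma_{t+h}$. We average over $h\in[0,h_l]$ and use \eqref{eq:g0}:
\[
e^{-2\lambda t}\Gamma_t\le\frac{2e^3}{h_l}\int_0^\infty e^{-2\lambda s}\Gamma_s\,ds\lesssim|l|^2\,|l|^{-2}=1.
\]
The claim now follows from \eqref{eq:diag}.
\end{proof}

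\begin{proposition}\label{prop:third}
Assume \eqref{eq:standing} and let $\tilde q$ be $(L,N)$-spread. Then $Y_3(p)=\int_0^\infty e^{-2\lambda t}\,\EE|\hat B^3_t(p)|^2dt$ satisfies
\[
\sum_p|p|^2Y_3(p)\lesssim\norm{B_0}_{-1}^2+\norm{B_0^3}^2.
\]
\end{proposition}
\begin{proof}
For $b\in\mathsf V_{p-k}$ we have $p\times(b\times w)=(p\cdot w)b-(k\cdot b)w$. Hence, for every $\tau>0$,
\begin{equation}\label{eq:v}
v(p):=\EE\Big|\int_0^\infty e^{-\lambda t}dm^3_t(p)\Big|^2\le(1+\tau)\sum_k\omega(p,k)Y_3(p-k)+(1+\tau^{-1})(\tilde q*Y)(p).
\end{equation}
It\^o's formula for the third component of \eqref{eq:mode} gives
\[
2(d(p)+\lambda)Y_3(p)\le|\hat B^3_0(p)|^2+2L|p|\sqrt{Y_3(p)Y(p)}+v(p).
\]
The middle term is at most $\eta|p|^2Y_3(p)+L^3Y(p)$. Choose $\tau=1/(2L^2)$, so that $a(p):=\eta|p|^2+p\cdot Qp\ge(1+2\tau)\,p\cdot Qp$. We obtain $Y_3\le\mathsf PY_3+f/a$, where
\[
\mathsf Py(p)=\frac{1+\tau}{a(p)}\sum_k\omega(p,k)y(p-k),\qquad f=|\hat B_0^3|^2+(2L+L^3)Y+(1+\tau^{-1})\,\tilde q*Y.
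\]
By \eqref{eq:omega}, the positive operator $\mathsf P$ has norm at most $\frac{1+\tau}{1+2\tau}<1$ both on $\ell^\infty$ and on $\ell^1$ with weight $a$. Since $Y_3\le Y$ is bounded, iteration gives $Y_3\le\sum_{j\ge0}\mathsf P^j(f/a)$. Thus $\sum_paY_3\le\frac{1+2\tau}{\tau}\sum_pf$, and Proposition~\ref{prop:int} bounds the last sum.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We estimate the fluctuation $Z$ first, and then compare the mean with $\oB$.

\begin{lemma}\label{lem:fluct}
Under \eqref{eq:standing}, estimates \eqref{eq:g2} and \eqref{eq:g3} hold. If $\tilde q$ is $(L,N)$-spread, so does \eqref{eq:g4}.
\end{lemma}
\begin{proof}
Sum \eqref{eq:isom} over a dyadic shell. By Lemma~\ref{lem:spread} and Proposition~\ref{prop:L2},
\[
\sum_{2^j\le|p|<2^{j+1}}e^{-2\lambda t}\,\EE|\hat Z_t(p)|^2\lesssim\sup_{s\ge0}\sum_{|p|<2^{j+1}}(q*y_s)(p)\lesssim\min\{1,4^jN^{-2}\}\norm{B_0}^2.
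\]
Together with \eqref{eq:dyadic}, this gives \eqref{eq:g2}.

Next fix $p$, and let $\tilde m_t=\int_0^te^{-\lambda s}dm_s(p)$ and $A=\Lambda(p)-\lambda$. Integration by parts in \eqref{eq:Z} gives
\[
e^{-\lambda t}\hat Z_t(p)=\tilde m_t+\int_0^tAe^{(t-s)A}\tilde m_s\,ds.
\]
By Hypothesis~\ref{hp:size}, $\int_0^\infty|Ae^{sA}|\,ds\lesssim1$. Doob's inequality and \eqref{eq:orth} then yield
\begin{equation}\label{eq:max}
\EE\sup_{t\ge0}e^{-2\lambda t}|\hat Z_t(p)|^2\lesssim\EE\sup_{t\ge0}|\tilde m_t|^2\le4|p|^2(q*Y)(p).
\end{equation}
Multiply by $|p|^{-2-2\theta}$ and sum. Lemma~\ref{lem:spread} and Proposition~\ref{prop:int} give \eqref{eq:g3}.

Finally, $x_t=e^{-\lambda t}\hat Z^3_t(p)$ solves $dx_t=(-d(p)x_t+\phi_t)\,dt+d\tilde m^3_t$ with $x_0=0$, where $|\phi_t|\le2L|p|e^{-\lambda t}|\hat Z_t(p)|$. The same integration by parts gives $\sup_t|x_t|\le2\sup_t|\tilde m^3_t|+d(p)^{-1}\sup_t|\phi_t|$. Now use \eqref{eq:max}, \eqref{eq:v} with $\tau=1$, and $\omega(p,k)\le q_k|p-k|^2$:
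\[
\EE\sup_{t\ge0}|x_t|^2\lesssim\big(q*(|\cdot|^2Y_3)\big)(p)+(\tilde q*Y)(p)+(q*Y)(p).
\]
Multiply by $|p|^{-2\theta}$ and sum. Lemma~\ref{lem:spread} and Propositions~\ref{prop:int} and~\ref{prop:third} give \eqref{eq:g4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Hypothesis~\ref{hp:size} remains true when $L$ is increased. By Proposition~\ref{prop:coer}, \eqref{eq:standing} holds with $L^{n_1}$ in place of $L$, provided $\nu\le L^{-n_1}$ and $N\ge L^{n_1n_2}$. Well posedness follows from coercivity. The estimates are Propositions~\ref{prop:int} and~\ref{prop:L2} and Lemma~\ref{lem:fluct}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: the hypotheses of Theorem~\ref{thm:general}.} Let $\lambda=-\mu$ and $c=\frac14\min\{\eta,\eta+\eta_T-\mu\}$. Take $N$ so large that $|\eta^N_T-\eta_T|\le2c$ and $\eta N\ge2(|\alpha_N|+\mu)$. We claim that
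\begin{equation}\label{eq:gap}
|\alpha_N||l_3|-d(l)\le-\mu-2c|l|^2\qquad\text{for all }l\in\Z_\eps.
\end{equation}
If $l_3=0$, then $d(l)=(\eta+\eta_T^N)|l|^2\ge(\mu+2c)|l|^2$. If $l_3\ne0$, then $|l|\ge N$, so $|\alpha_N||l|+\mu\le\frac\eta2|l|^2$, while $d(l)\ge\eta|l|^2$. This proves \eqref{eq:gap}.

By Lemmas~\ref{lem:semi} and~\ref{lem:coef}, Hypotheses~\ref{hp:size} and~\ref{hp:hor} hold with $L$ independent of $N$ and $\nu=O(N^{2-\beta}+N^{2-\gamma})$. So Theorem~\ref{thm:general} applies for large $N$. It gives well posedness, \eqref{eq:m1} and the required bounds on $Z$.

\emph{Step 2: the mean.} Let $\overline\Lambda$ be the operator in \eqref{eq:limit}, and write
\begin{equation}\label{eq:split}
B^\eps_t-\oB_t=Z_t+e^{t\Lambda}(I-M_\eps)B_0^\eps+(e^{t\Lambda}-e^{t\overline\Lambda})M_\eps B^\eps_0+e^{t\overline\Lambda}D_0.
\end{equation}
The second term contains only modes with $|l|^{-2\theta}\le N^{-2\theta}$. By \eqref{eq:gap} and Lemma~\ref{lem:semi}, it obeys the same bounds \eqref{eq:g2}--\eqref{eq:g4} as $Z$.

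The last two terms contain only modes with $l_3=0$. For these, with $\tau=|l|^2t\ge t$,
\[
e^{t\Lambda(l)}=\Phi_\tau(\eta+\eta^N_T,\alpha_N),\qquad e^{t\overline\Lambda(l)}=\Phi_\tau(\eta+\eta_T,\alpha),\qquad\Phi_\tau(u,a)=e^{-u\tau}(I+a\tau J),
\]
where $Jb=i|l|^{-2}(l\wedge b)e_3$. The operator $J$ has norm at most one both for $|b|$ and for the norm $(|l|^{-2}|b^H|^2+|b^3|^2)^{1/2}$. For either norm, $e^{\mu\tau}\Phi_\tau$ is bounded and Lipschitz in $(u,a)$, uniformly in $\tau$ and $l$, as long as $a$ is bounded and $u-\mu\ge\frac12(\eta+\eta_T-\mu)$. By Lemma~\ref{lem:coef}, in both operator norms,
\[
|e^{t\overline\Lambda(l)}|\le Ce^{-\mu t},\qquad|e^{t\Lambda(l)}-e^{t\overline\Lambda(l)}|\le C(N^{-1}+\delta_N)e^{-\mu t}.
\]
The first norm gives \eqref{eq:m2} and \eqref{eq:m3}, and the second gives \eqref{eq:m4}.

\emph{Step 3: dependence on $\eta$.} If $\mu<\eta_T$ and $\eta\le1$, then $c$ is at least a fixed multiple of $\eta$, and we may take $L=O(1/\eta)$. All the conditions imposed on $N$ and all the constants above are then polynomial in $1/\eta$.
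\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ideal}]
Take $\mu=\eta_T/2$, and use \eqref{eq:split} with $\eta=0$ in $\overline\Lambda$. For $a$ small, Steps 1 and 3 apply for large $N$. The first two terms are then $O(\eta_N^{-n}N^{-2\theta})$ in mean square, for some fixed $n$, and this tends to zero if $a$ is small. The bounds on $\Phi_\tau$ are uniform for $\eta\in[0,1]$. Hence the last two terms are $O(\eta_N+N^{-1}+\delta_N+\norm{D_0}_{-\theta})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:thick}]
Let $\psi(l)=|\alpha||l_3|-\eta|l|^2-\eta_T|l_H|^2$ and $\lambda>\lambda_*$. There is $c>0$ such that $\psi(l)\le\lambda-3c|l|^2$ for all $l$. We have $Q\to2\eta_TI_H$ and $\A=\alpha_NI_H$ with $\alpha_N\to\alpha$. Therefore
\[
|\alpha_N||l_3|-d(l)=\psi(l)+o(1)|l|^2\qquad\text{uniformly in }l.
\]
Lemma~\ref{lem:semi} gives Hypothesis~\ref{hp:size} with $L$ independent of $N$, and Hypothesis~\ref{hp:hor} holds with $\nu\to0$. So Theorem~\ref{thm:general} applies, and \eqref{eq:g1} bounds the growth rate by $\lambda$.

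For the lower bound, take $l$ with $\psi(l)=\lambda_*$, the eigenvector $b$ of Lemma~\ref{lem:semi}, and $B_0=\operatorname{Re}(be^{il\cdot x})$. Then use $\EE\norm{B_t}^2\ge\norm{e^{t\Lambda}B_0}^2$. Finally, every $l$ has $l_3=0$ or $|l_3|\ge1/\eps$, so $\lambda_*<0$ if $\eps|\alpha|<\eta$. If $\eps|\alpha|>\eta$, then $\psi(\eps^{-1}e_3)>0$.
\end{proof}

\section{Proof of Theorem \ref{thm:iso}}\label{sec:iso}
For $\xi,p\in\R^3$, write $k=p-\xi$ and let $\vartheta$ be the angle between $\xi$ and $k$. Define $\cS h(\xi)=\int S(\xi,p)h(p)\,dp$, where
\[
S(\xi,p)=E(k)\sin^2\vartheta\,\frac{|\xi|^2+|k|^2+\xi\cdot k}{|p|^2}=E(k)\,\frac{|\xi\times p|^2\,(|\xi|^2+|p|^2+|k|^2)}{2|\xi|^2|p|^2|k|^2}.
\]
Up to normalization, this is the classical transfer kernel of the Kazantsev model \cite{Kaz,KA}. It is symmetric and invariant under rotations. It is positive almost everywhere on $\{1<|k|<2\}$, and it is bounded because $|\xi\times p|=|\xi\times k|=|p\times k|$. Let $\norm{\cS}$ be the norm of $\cS$ on $L^2(\R^3)$, and define $R_c$ by
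\begin{equation}\label{eq:Rc}
\norm{\cS}=2\eta_I\,(1+1/R_c).
\end{equation}
Both $\cS$ and $\eta_I$ are proportional to $C_V^{-2}$, so $R_c$ is an absolute constant. The next lemma says that $4\le R_c<\infty$. Its lower bound is a variational form of the high frequency computation in \cite{Kaz,KA}.

\begin{lemma}
We have $2\eta_I<\norm{\cS}\le\frac52\eta_I$.
\end{lemma}
\begin{proof}
Let $x=2|\xi||k|/(|\xi|^2+|k|^2)\le1$. Since $\int E\sin^2\vartheta\,dk=2\eta_I$, symmetrizing under $k\mapsto-k$ gives
\begin{equation}\label{eq:S1}
\cS1(\xi)-2\eta_I=\frac12\int E(k)\frac{x^2\sin^2\vartheta\cos^2\vartheta}{1-x^2\cos^2\vartheta}\,dk\le\frac12\int E\cos^2\vartheta\,dk=\frac{\eta_I}2.
\end{equation}
The upper bound follows from Schur's test.

For the lower bound, let $h(y)=|y|^{-1/2}\phi(\log|y|)$ with $\phi\in C_c^\infty(\R)$, and let $h_r=h(\cdot/r)$. By the symmetry of $S$,
\[
\int h_r(\cS h_r-2\eta_Ih_r)=\int h_r^2(\cS1-2\eta_I)-\frac12\iint S(\xi,\xi+k)\big(h_r(\xi+k)-h_r(\xi)\big)^2dk\,d\xi.
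\]
Substitute $\xi=ry$, divide by $r$ and let $r\to\infty$. Then $r^2x^2\to4|k|^2/|y|^2$ and $S(ry,ry+k)\to E(k)\sin^2\vartheta$. The spherical average of $\sin^2\vartheta\cos^2\vartheta$ is $2/15$. With $E_2=\int E|k|^2dk$, dominated convergence and \eqref{eq:S1} give the limit
\[
\frac{E_2}{15}\int_{\R^3}\Big(\frac{4h^2}{|y|^2}-|\nabla h|^2\Big)dy=\frac{4\pi E_2}{15}\int_\R\Big(\frac{15}4\phi^2-(\phi')^2\Big).
\]
This is positive when $\phi$ is a sufficiently dilated bump function.
\end{proof}

Put $D=2(\eta+\eta_I)$, so that $\eta_I/\eta<R_c$ is equivalent to $D>\norm{\cS}$. For a bounded radial function $h\ge0$, let $\E_h(F)=\sum_lh(l/N)|l|^{-2}|\hat F(l)|^2$.

\begin{lemma}\label{lem:riemann}
If $h$ is bounded and radial, then $\cS h$ is bounded, radial and uniformly continuous. Suppose in addition that $h\ge0$ is uniformly continuous, or is the product of such a function with the indicator of a closed ball centred at the origin. Then $\G\E_h(F)=\sum_l\Theta_N(l,\hat F(l))$, where
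\[
\Theta_N(l,b)=\big((\cS h-Dh)(l/N)+o(1)\big)|b|^2\qquad\text{as }N\to\infty,
\]
uniformly in $l$ and $b\in\mathsf V_l$. Moreover, $\Theta_N(l,b)\ge0$ if $h(l/N)=0$.
\end{lemma}
\begin{proof}
Let $\Psi(p,k,b)=|p|^{-2}\sum_{j=1}^3|p\times(b\times P_ke_j)|^2\le2|b|^2$. For real $b\perp\xi$ and $p=\xi+k$, we have $p\times(b\times w)=(\xi\cdot w)b-(k\cdot b)w$ whenever $w\perp k$. Hence
\[
|p|^2\Psi(p,k,b)=|\xi|^2\sin^2\vartheta\,|b|^2+2(k\cdot b)^2\Big(1+\frac{\xi\cdot k}{|k|^2}\Big).
\]
Averaging over the rotations of $k$ about $\xi$ replaces $(k\cdot b)^2$ by $\frac12|k|^2\sin^2\vartheta\,|b|^2$. Thus, for radial $h$,
\begin{equation}\label{eq:avg}
\int E(k)h(\xi+k)\Psi(\xi+k,k,b)\,dk=\cS h(\xi)\,|b|^2.
\end{equation}
This extends to $b\in\mathsf V_\xi$ by taking real and imaginary parts. In particular,
\[
\cS h(re_3)=\int h(p)E(p-re_3)\Psi(p,p-re_3,e_1)\,dp.
\]
This is uniformly continuous in $r\ge0$, because translations of $E$ are continuous in $L^1$ and $\Psi$ is Lipschitz in $k$ on $\{|k|\ge\frac12\}$, uniformly in $p$.

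By the identity in \eqref{eq:orth}, the decomposition of $\G\E_h$ holds with $\xi=l/N$ and
\[
\Theta_N(l,b)=\frac1{\eps N^3}\sum_{k\in N^{-1}\Z_\eps,\ k\ne-\xi}E(k)h(\xi+k)\Psi(\xi+k,k,b)-\frac{2d(l)}{|l|^2}h(\xi)|b|^2.
\]
This proves the last claim. Also $2d(l)/|l|^2\to D$ uniformly in $l$. The sum is a Riemann sum for \eqref{eq:avg}, and its mesh tends to zero because $N\eps\to\infty$.

To see that it converges uniformly, let $|b|=1$ and $\sigma>0$. Remove the $\sigma$-neighbourhoods of the point $-\xi$, of the spheres $|k|=1$ and $|k|=2$, and of the sphere on which $h(\xi+\cdot)$ may jump. The part of $\{|k|\le3\}$ removed has volume $O(\sigma)$, uniformly in $\xi$, and the integrand is uniformly bounded. On the remaining set the integrand has a modulus of continuity independent of $\xi$ and $b$. Let $N\to\infty$ and then $\sigma\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
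i) Let $D>\norm{\cS}$. The kernel is bounded and vanishes for $|p-\xi|>2$. So for $j\ge1$,
\[
\cS^j1(\xi)=\big\langle S(\xi,\cdot),\cS^{j-1}\one_{\{|\cdot-\xi|\le2j\}}\big\rangle_{L^2}\le Cj^{3/2}\norm{\cS}^{j-1}.
\]
Hence $h=\sum_{j\ge0}D^{-j-1}\cS^j1$ is bounded and radial, with $h\ge1/D$ and $\cS h-Dh=-1$. By Lemma~\ref{lem:riemann}, $h$ is uniformly continuous and $\G\E_h(F)\le-\frac12\norm{F}^2$ for large $N$. Thus $\E_h$ is coercive with a constant independent of $N$.

At most $4N\eps+1$ values of $k_3$ occur in the noise, so $q$ is $(C,N)$-spread. The semigroup bound in Hypothesis~\ref{hp:size} holds with $\lambda=-\mu$, because $\A=0$ and $d(l)/|l|^2\to\eta+\eta_I$ uniformly. Therefore \eqref{eq:standing} holds for large $N$ with a fixed $L$. Propositions~\ref{prop:int} and~\ref{prop:L2} and Lemma~\ref{lem:fluct} give the result.

ii) The noise has finitely many modes, so a solution with datum in $\mathbf L^2$ exists by the variational theory with $V=\mathbf H^1$ and $H=\mathbf L^2$. The following argument applies to any solution.

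Let $D<\norm{\cS}$. Choose $r_0\ge3$ such that $\one_{\mathcal B}\cS\one_{\mathcal B}$ has norm $D'>D$, where $\mathcal B=\{|\xi|\le r_0\}$. This operator is compact and self-adjoint and has a nonnegative kernel. It therefore has an eigenfunction $f\ge0$ with eigenvalue $D'$, and we may take $f$ radial by averaging over rotations. On $\mathcal B$ we have $f=\cS f/D'$. So $f$ is bounded by Cauchy--Schwarz, and continuous on $\mathcal B$ by Lemma~\ref{lem:riemann}.

We claim that $\min_{\mathcal B}f>0$. Suppose that $f$ vanishes at radius $r\le r_0$. By the positivity of the kernel, it then vanishes at all radii in $[\operatorname{dist}(r,[1,2]),r+2]\cap[0,r_0]$. Repeating this argument, $f$ vanishes at some radius in $[0,2]$, then at $3/2$, then on $[0,3]$, and finally on $[0,r_0]$. This contradicts $f\neq0$.

Let $h(\xi)=f(\xi)\min\{1,|\xi|^2/\sigma^2\}$. For $\sigma$ small, on $\mathcal B$,
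\[
\cS h-Dh\ge(D'-D)f-C\sigma^3\ge2c_1>0.
\]
Write $\Sigma(F)=\sum_{|l|\le r_0N}|\hat F(l)|^2$. Lemma~\ref{lem:riemann} gives $\G\E_h\ge c_1\Sigma$ for large $N$. Moreover $C^{-1}\Sigma\le N^2\E_h\le C\Sigma$, because $h(\xi)/|\xi|^2$ is bounded above and below on $\mathcal B\setminus\{0\}$. The form $\E_h$ involves finitely many modes, so \eqref{eq:dynkin} follows directly from \eqref{eq:mode}. We conclude that
\[
\frac d{dt}\EE\,\E_h(B_t)\ge\frac{c_1}CN^2\,\EE\,\E_h(B_t),\qquad\text{and so}\qquad\EE\,\Sigma(B_t)\ge C^{-2}e^{c_1N^2t/C}\,\Sigma(B_0).
\]
It remains to use $\norm{F}_{-s}^2\ge(r_0N)^{-2s}\Sigma(F)$.
\end{proof}

\appendix
\section{Proof of Lemmas \ref{lem:corr} and \ref{lem:coef}}\label{app:corr}
\begin{proof}[Proof of Lemma~\ref{lem:corr}]
The corrector applied to a smooth divergence free field $F$ is $\frac12\EE[\LL_{W_1}\LL_{W_1}F]$. We have
\begin{align*}
\EE[\LL_{W_1}\LL_{W_1}F]&=\curl\EE\big[(W_1\cdot\nabla F-F\cdot\nabla W_1)\times W_1\big]\\
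&=\sum_{i,j}Q^{ij}\curl(\partial_iF\times e_j)+\curl\sum_jF^j\,\EE[W_1\times\partial_jW_1].
\end{align*}
Now $\curl(\partial_iF\times e_j)=\partial_j\partial_iF$, and the Fourier expansion of $W_1$ gives $\EE[W_1\times\partial_jW_1]=2\A e_j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coef}]
The sets of wave vectors are invariant under coordinate reflections and under the exchange of $k_1$ and $k_2$. The terms of $Q_k$ that couple $U$ and $V$ are odd in $k$, so they cancel in $Q$. Hence $Q$ and $\EE[U_1\otimes U_1]$ have the stated form, with
\begin{equation}\label{eq:etaN}
\kappa_N=\frac1{2C_{1,H}^2}\sum_{k\in\CN}\frac1{|k|^2},\qquad\eta_T^N=\kappa_N+\frac1{C_V^2}\sum_{\substack{N\le|k_H|\le2N\\k_3\in N\Z\setminus\{0\}}}\frac1{|k|^\beta}\Big(1-\frac{|k_H|^2}{2|k|^2}\Big).
\end{equation}
For $k\in\CN$ we have $k^\perp\times e_3=k$, and therefore
\[
\EE[\hat W_1(k)^*\times\hat W_1(k)]=\frac{-4i\rho\,k}{C_{1,H}C_{2,H}|k|^{2+\gamma/2}}.
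\]
It follows that
\begin{equation}\label{eq:alphaN}
\A=\frac{2\rho}{C_{1,H}C_{2,H}}\sum_{k\in\CN}\frac{k\otimes k}{|k|^{2+\gamma/2}}=\alpha_NI_H,\qquad\alpha_N=\frac\rho{C_{1,H}C_{2,H}}\sum_{k\in\CN}\frac1{|k|^{\gamma/2}}.
\end{equation}
The set $\CN$ has of order $N^2$ points, and $\sum_{\CN}|k|^{-2}=2\pi\log2+O(N^{-1})$. For $\beta>1$ and $N\le|k_H|\le2N$, the sum $\sum_{k_3\in N\Z\setminus\{0\}}|k|^{-\beta}$ is of exact order $N^{-\beta}$. These facts give i), ii) and the claim on $q$. The claim on $\tilde q$ follows in the same way, since $\tilde q_k=2C_{2,H}^{-2}|k|^{2-\gamma}$ on $\CN$ and $\tilde q_k=2C_V^{-2}|k_H|^2|k|^{-\beta}$ on the other modes of the noise.
\end{proof}

\section{Some remarks on optimality}\label{app:opt}
\begin{proposition}\label{prop:lower}
In the setting of Theorem~\ref{thm:main} there is $c>0$ such that, for $N\ge N_0$, $s\in[0,2]$, $t\ge N^{-2}$ and every $l$ with $l_3=0$ and $|l|\le N/2$,
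\[
\EE\norm{M_\eps Z_t}_{-s}^2\ge cN^{-2s}e^{-2d(l)t}\,|\hat B_0^{\eps,H}(l)|^2.
\]
\end{proposition}
\begin{proof}
Let $k\in\CN$ and $p=l+k$, so that $N/2\le|p|\le3N$. Since $p_3=0$, the symbol $\Lambda(p)$ acts on horizontal components as $-d(p)$, and $|(p\times(b\times w))^H|=|p|\,|b\wedge w|$. Moreover $\hat B^{\eps,H}_r(l)$ is parallel to $l^\perp$ and $\hat W^H(k)$ is parallel to $k^\perp$. Apply the It\^o isometry to \eqref{eq:Z} and keep only the mode $k$ of the noise:
\[
\EE|\hat Z^H_t(p)|^2\ge\frac{2|p|^2}{C_{1,H}^2|k|^2}\sin^2\angle(l,k)\int_0^te^{-2d(p)(t-r)}\,\EE|\hat B^{\eps,H}_r(l)|^2\,dr.
\]
By Jensen's inequality, the last expectation is at least $e^{-2d(l)t}|\hat B^{\eps,H}_0(l)|^2$. The remaining integral is at least $cN^{-2}$, because $t\ge N^{-2}$ and $d(p)\le CN^2$. Multiply by $|p|^{-2s}$ and sum over $k$, using $\sum_{k\in\CN}\sin^2\angle(l,k)=\frac12\#\CN$.
\end{proof}

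\emph{The rate.} Take $B_0^\eps=\oB_0=\cos(x_1)e_2$. Then
\begin{equation}\label{eq:example}
\EE B^\eps_t=e^{-(\eta+\eta_T^N)t}\big(\cos(x_1)e_2-\alpha_Nt\sin(x_1)e_3\big).
\end{equation}
By \eqref{eq:etaN} and \eqref{eq:alphaN}, $\norm{\EE B^\eps_1-\oB_1}_{-\theta}^2\ge c\delta_N^2-CN^{-2}$. Proposition~\ref{prop:lower} shows that the variance is at least $cN^{-2\theta}$. So the left hand side of \eqref{eq:m2} is of exact order $r_N$ for this datum. The case $s=0$ of the proposition shows that there is no mean square convergence in $L^2$. The factor $N^{-2\theta}$ in \eqref{eq:m3} is also optimal: take $B^\eps_0=\oB_0=\cos(\lfloor N/2\rfloor x_1)e_2$, $t=N^{-2}$ and $s=1+\theta$.

\emph{The exponents.} Formulas \eqref{eq:etaN}, \eqref{eq:alphaN} and \eqref{eq:example} hold for every $\beta>1$ and every $\gamma$, and for any solution. Mean square convergence to $\oB$ therefore forces $\eta^N_T\to\eta_T$ and $\alpha_N\to\alpha$. The first condition fails if $\beta\le2$, because $\eta_T^N-\kappa_N$ is of exact order $N^{2-\beta}$. The second fails if $\rho\ne0$ and $\gamma<4$, because then $|\alpha_N|\to\infty$. Thus, for $\rho\ne0$, Hypothesis~\ref{hp:model} describes exactly the parameters for which the limit holds. We do not claim that $\gamma>2$ is necessary when $\rho=0$.

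\end{document}
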